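# Self-Tuned Loss Dynamics in a Unitary Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a trapped unitary Bose gas, evaporation cancels recombination heating at a "magic" trap depth. This balance has been described as a condition met at one instant, using an assumed energy distribution. We show that it is an attractor: at fixed depth, the gas tunes itself to the magic condition and stays there. The result is proved for deep traps and for all times, starting from the nonlinear Boltzmann equation with the energy-dependent unitary cross-section. We obtain the magic depth analytically, including its first finite-depth correction, for evaporation along one, two or three axes. For 2D evaporation, the rule that shifts $\eta=U/k_BT$ by 1 must be replaced by a shift of $\frac12\ln(8\eta/\pi)$. At long times the temperature follows a universal law, independent of the atomic mass, the trap frequencies and the initial state.

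## I. INTRODUCTION

The lifetime of a thermal Bose gas at unitarity is set by a three-body loss coefficient $L_3\propto T^{-2}$ [1,2]. Recombination preferentially removes slow atoms near the trap center and therefore heats the cloud [3]. Rem *et al.* [1] offset this heating with evaporation. Eismann *et al.* [4] then wrote coupled equations for the atom number $N$ and the temperature $T$. They identified a magic value $\eta_{\rm m}$ of the relative depth $\eta=U/k_BT$ at which $dT/dN=0$.

Three questions remain open in that description.

First, the evaporation rate rests on the truncated Boltzmann ansatz [5] and an effective constant cross-section [6]. The ansatz has numerical support, but to our knowledge no error bound. Evaporation depends on the tail of the distribution, which at unitarity is the slowest part to thermalize.

Second, 2D evaporation is treated in Ref. [4] by the substitution $\eta\to\eta+1$, adapted from Ref. [7], because an analytical solution was considered impractical. Analytical rates were available for 3D [5] and 1D [7–9] evaporation.

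Third, the magic condition depends on $N$, which decays. Reference [4] concludes that heating eventually becomes negligible. A lasting balance is familiar in trapped hydrogen [10], but there heating and cooling are both two-body processes and the density drops out.

In this paper we answer these questions for deep traps. We derive the rate equations from the Boltzmann equation, with errors that are uniform in time. We compute their coefficients for every dimension of evaporation. We then show that heating never becomes negligible, because the ratio of cooling to heating converges to one.

## II. MODEL

We consider a non-degenerate gas in a harmonic trap of mean frequency $\bar\omega$. Of the three axes, $d$ are *open*: an atom escapes when its total energy along them exceeds the fixed depth $U$. The other axes are *closed*. For $d<3$ we also remove atoms of total energy above $2U$. This keeps the trapped region $D$ bounded, and any larger multiple of $U$ gives the same results.

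We assume sufficient ergodicity [5] within each group of axes, so the distribution $f$ depends only on the open and closed energies. It vanishes outside $D$, and inside $D$ it obeys

$$
\partial_tf_1=\overline{\int d^3v_2\frac{d\Omega}{4\pi}\,\sigma g\,(f_3f_4-f_1f_2)-f_1\Lambda},\qquad \Lambda=\int d^3v'd^3v''\,Wf'f''. \tag{1}
$$

The bar is the phase-space average at fixed energies, and $g=|\mathbf v_1-\mathbf v_2|$. The elastic cross-section and the loss kernel [1,11] are

$$
\sigma=\frac{32\pi\hbar^2}{m^2g^2},\qquad W=\frac{72\sqrt3\pi^2\hbar^5}{m^3}\,\frac{\zeta\,|\Phi|^2}{E_{\rm rel}^2}. \tag{2}
$$

Here $\zeta=1-e^{-4\eta_*}>0$ contains the Efimov inelasticity parameter, and $E_{\rm rel}$ is the relative energy of the three atoms. The hyperangular weight $|\Phi|^2$ is symmetric and has unit mean. The small Efimov modulation of $W$ is restored in Sec. III B.

We *define* $T$ through the total energy $3Nk_BT$, and introduce

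$$
\alpha=\zeta N\left(\frac{\hbar\bar\omega}{k_BT}\right)^3,\qquad \Gamma_{\rm el}=\frac{4N\hbar^2\bar\omega^3}{\pi(k_BT)^2},\qquad d\tau=\Gamma_{\rm el}\,dt. \tag{3}
$$

Let $M$ be the untruncated Boltzmann distribution with these values of $N$ and $T$. Its elastic collision rate per atom is $\Gamma_{\rm el}$. We write

$$
f=M(1+\varphi),\qquad\varphi=\psi-h,
$$

where $h$ equals 1 outside $D$ and 0 inside, and $\psi$ vanishes outside $D$. The function $\psi$ measures the error of the truncated Boltzmann ansatz.

We measure energies in units of $k_BT$ and velocities in units of $\sqrt{k_BT/m}$. An atom has potential energy $V$, kinetic energy $K$, total energy $x=V+K$ and open energy $y$. We set $z=(y,x)$ and $w=e^{(x-\eta)/4}$. The letters $C$ and $c$ denote positive numerical constants.

Our only assumption on the initial state is

$$
\eta_{\rm in}\ge\eta_0,\qquad\alpha_{\rm in}\le e^{-\eta_{\rm in}/3},\qquad|\psi_{\rm in}|\le e^{-\eta_{\rm in}/3}, \tag{4}
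$$

where $\eta_0$ is a sufficiently large constant. A truncated Boltzmann distribution satisfies the last condition. Heating may initially be exponentially stronger or weaker than cooling. In the Supplemental Material we prove that the solution of Eq. (1) then exists for all times and satisfies

$$
\eta\ge\eta_{\rm in}/4,\qquad\alpha\le e^{-\eta/3},\qquad|\psi|\le Cw/\eta. \tag{5}
$$

In particular, $|\varphi|\le w$ everywhere.

### A. Rate equation for atom number

For $f=M$, Eq. (2) gives the known three-body loss rate per atom [1,4],

$$
\Gamma_3=\frac{3\zeta\hbar^5\bar\omega^6N^2}{2\pi(k_BT)^5}=\frac38\,\alpha\,\Gamma_{\rm el}. \tag{6}
$$

Since $|\varphi|\le w$, the true three-body losses of atoms and energy differ from their thermal values by a relative amount $O(e^{-\eta/4})$.

For evaporation, let $\langle\cdot\rangle$ denote the average over collisions $1,2\to3,4$ in the gas $M$. The position and incoming velocities have weight $e^{-x_1-x_2}/g$. The outgoing velocities are uniformly distributed antipodal points on the sphere of diameter $[\mathbf v_1,\mathbf v_2]$. The average is invariant under $1\leftrightarrow2$, under $3\leftrightarrow4$, and under exchange of the pairs. In units of $\Gamma_{\rm el}$, the local collision rate of an atom is

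$$
\nu_{\rm loc}=2\sqrt\pi\,e^{-V}\,\frac{{\rm erf}\sqrt K}{\sqrt K}. \tag{7}
$$

We write $\langle\cdot\rangle_z$ for the average at fixed $z_1=z$. Equation (S2) and energy conservation give

$$
\langle w_3\rangle_z\le\frac{Cw}{1+x},\qquad\langle w_3w_4\rangle_z=\langle w_1w_2\rangle_z\le Ce^{-\eta/4}w. \tag{8}
$$

The evaporation rate per atom is the collisional flux into the exterior of $D$. It equals $p\,\Gamma_{\rm el}$, with

$$
p=\langle h_1(1+\varphi_3)(1+\varphi_4)\rangle=\langle h_1\rangle-2\langle h_1h_3\rangle+O(\eta^{-2})\langle h_1w_1\rangle. \tag{9}
$$

The remainder is bounded by Eqs. (5) and (8). The cutoff at $2U$ contributes $O(\eta^Ce^{-7\eta/4})$, so here we may take $h$ to be the indicator of $y>\eta$.

*First term.* Under $M$, the open energies $V_o,K_o$ and the closed energies $V_c,K_c$ are independent gamma variables, of shapes $d/2$ and $(3-d)/2$ respectively. We insert the weight (7) and substitute $K_o=\eta+\xi-V_o$. This gives exactly

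$$
\langle h_1\rangle=A_d\,e^{-\eta}\;\mathbb E\!\left[\mathbf 1_{K_o>0}\,K_o^{d/2-1}\,\frac{{\rm erf}\sqrt{K_o+K_c}}{\sqrt{K_o+K_c}}\right],\qquad A_d=\frac{2^{(d-1)/2}\sqrt\pi}{\Gamma(d/2)}. \tag{10}
$$

In this expectation $\xi$, $V_o$, $K_c$ and $2V_c$ are independent gamma variables of shapes $1$, $d/2$, $(3-d)/2$ and $(3-d)/2$. The region $V_o>\eta/2$ is exponentially negligible. Elsewhere the bracket expands as

$$
\eta^{(d-3)/2}\left[1-\frac{(3-d)(\xi-V_o)+K_c}{2\eta}+\dots\right],
$$

so that

$$
\langle h_1\rangle=A_d\,\eta^{(d-3)/2}e^{-\eta}\left[1-\frac{(3-d)^2}{4\eta}+O(\eta^{-2})\right]. \tag{11}
$$

Because $x_1-\eta=\xi+K_c+V_c$, the same representation gives $\langle h_1w_1(1+x_1-\eta)\rangle\le C\langle h_1\rangle$.

*Second term.* By symmetry, $\langle h_1h_3\rangle=2\langle h_1\rangle P$, where $P$ is the probability that $y_3>y_1$ given $y_1>\eta$. Let $\boldsymbol\Delta=\mathbf v_3-\mathbf v_1$, and let $\mathbf a$ and $\boldsymbol\Delta_c$ be the closed components of $\mathbf v_1$ and $\boldsymbol\Delta$. Energy conservation turns $y_3>y_1$ into

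$$
|\mathbf v_2-\boldsymbol\Delta|^2+|\mathbf a+\boldsymbol\Delta_c|^2<v_2^2+a^2. \tag{12}
$$

The vector $\boldsymbol\Delta$ is uniform on a sphere of area $\pi g^2$ through the origin. As $\eta\to\infty$, $g^2/2\eta\to1$, and $\mathbf a$ and $\mathbf v_2$ become independent standard Gaussians. The sphere flattens into a plane containing $d-1$ open and $3-d$ closed directions.

Completing the squares shows that Eq. (12) cuts out of this plane an ellipse of area $2^{(d-3)/2}\pi S$, with

$$
S=\sum_{\text{open, in plane}}v_{2i}^2+\frac12\sum_{\rm closed}(v_{2i}-a_i)^2 .
$$

The mean of $S$ is $(d-1)+(3-d)=2$. Hence $\eta P\to2^{(d-3)/2}$.

The limit may be taken under the average. Indeed, Eq. (12) implies $|\boldsymbol\Delta|\le2v_2+a$, an event of probability at most $(2v_2+a)^2/g^2$. Moreover, $g^2\ge\eta/4$ outside a set of exponentially small probability. Dominated convergence therefore applies.

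Collecting terms, we find $p=p_d(\eta)[1+o(1/\eta)]$, where

$$
p_d(\eta)=A_d\,\eta^{(d-3)/2}e^{-\eta}\left(1-\frac{c_d}{\eta}\right),\qquad c_d=2^{(d+1)/2}+\frac{(3-d)^2}{4}. \tag{13}
$$

The atom number thus obeys

$$
\frac{d\ln N}{d\tau}=-\frac38\,\alpha\,\theta_1-p_d(\eta)\,\theta_2. \tag{14}
$$

Here and below, $\theta_i=1+o(1/\eta)$, uniformly in time and over all initial states (4).

### B. Rate equation for temperature

A recombining triple removes on average $\frac32k_BT$ of potential energy, $\frac32k_BT$ of center-of-mass energy and $k_BT$ of relative energy. This is $\frac43k_BT$ per atom [1,4]. It contributes $\frac13(3-\frac43)\frac38\alpha=\frac5{24}\alpha$ to $d\ln T/d\tau$.

The energy removed by evaporation follows by inserting $x_1=\eta+(x_1-\eta)$ in Eq. (9). In the term containing $x_1-\eta$, Eq. (8) lets us replace $(1+\varphi_3)(1+\varphi_4)$ by 1, with relative error $O(1/\eta)$. An evaporated atom therefore carries the mean energy $\eta+\kappa_d+O(1/\eta)$, where

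$$
\kappa_d=\mathbb E[\xi+K_c+V_c]=1+\tfrac34(3-d).
$$

The two processes together give

$$
\frac{d\ln T}{d\tau}=\frac5{24}\left[\alpha\,\theta_3-\alpha_{\rm m}(\eta)\,\theta_4\right], \tag{15}
$$

with the magic curve

$$
\boxed{\alpha_{\rm m}(\eta)=\frac85A_d\,\eta^{(d-3)/2}e^{-\eta}\left(1-\frac{c_d}\eta\right)(\eta+\kappa_d-3).} \tag{16}
$$

| $d$ | $A_d$ | $c_d$ | $\kappa_d$ |
|---|---|---|---|
| 3 | $4$ | $4$ | $1$ |
| 2 | $\sqrt{2\pi}$ | $2\sqrt2+\frac14$ | $7/4$ |
| 1 | $1$ | $3$ | $5/2$ |

These coefficients pass three checks:

- For $d=3$ they agree with Ref. [4] to the stated order, which justifies the ansatz used there.
- The leading ratio $p_1/p_3=1/(4\eta)$ is the known reduction factor for 1D evaporation [8,9].
- For the atomic beam with constant cross-section of Ref. [7], the same steps give $(1-\frac3{2\eta})/(2\pi^{3/2})$ for the 1D coefficient called $S(\eta)$ there. This equals $0.076$ at $\eta=10$, and Ref. [7] reports about $0.075$.

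### C. N–T dynamics and locking to the magic $\eta_{\rm m}$

At large $\eta$ the function $\alpha_{\rm m}$ is decreasing, and its inverse is the magic depth $\eta_{\rm m}(\alpha)$. The ratio of cooling to heating is measured by

$$
q=\alpha_{\rm m}(\eta)/\alpha .
$$

At fixed $U$ we have $d\ln q=\beta\,d\ln T-d\ln N$, where $\beta=3-d\ln\alpha_{\rm m}/d\ln\eta=\eta+O(1)$. Equations (14) and (15) then give

$$
\frac{d\ln q}{d\tau}=\frac{5\alpha}{24}\left[\beta(1-q)+\frac95+\frac{3q}{\eta+\kappa_d-3}+(1+q)\,o(1)\right], \tag{17}
$$

where $o(1)$ vanishes as $\eta\to\infty$. The first term is a strong restoring force. Excess heating lowers $\eta$, which increases evaporation exponentially.

For large $\eta_0$, the bracket is positive when $q\le1/2$ and negative when $q\ge2$. Thus $q$ stays between $\min(q_{\rm in},1/2)$ and $\max(q_{\rm in},2)$. By Eq. (5), $T\le4T_{\rm in}$, so three-body loss forces $N\to0$. Since $\alpha_{\rm m}(\eta)/\eta^3\propto qN$, it follows that $\eta\to\infty$. All the error terms therefore vanish at long times.

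We now use $s=\ln(N_{\rm in}/N)$ as the time variable and set $u=\eta(q-1)$. Because $q$ is bounded, $ds/d\tau=\frac38\alpha[1+o(1)]$, and Eq. (15) gives $d\eta/ds=O(1+|u|)$. Equation (17) becomes

$$
\frac{du}{ds}=\frac59\,q\,\eta\left[\frac95-u+(1+|u|)\,o(1)\right].
$$

Outside any fixed neighborhood of $9/5$, $u$ is eventually driven toward that value at a diverging rate. Hence $u\to9/5$, that is,

$$
\boxed{q=1+\frac{9}{5\eta}+o(1/\eta),\qquad\eta=\eta_{\rm m}(\alpha)-\frac9{5\eta}+o(1/\eta)\qquad(t\to\infty).} \tag{18}
$$

This is our main result. **Every solution of Eq. (1) with initial data (4) converges to the magic curve, with no adjustment of the trap.** The coefficient $9/5$ is independent of $d$ and $\eta_*$.

It follows that $d\ln T/d\ln N\simeq1/\eta$, and that evaporation accounts for a vanishing fraction $5/(3\eta)$ of the atom loss. This fraction agrees with the one found in Ref. [1] by imposing a constant temperature.

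The 3D equations of Ref. [4] have the form (14)–(15), so the argument applies to them as well. The temperature does eventually decrease, as stated there, but heating continues to cancel almost all of the cooling.

### D. 2D evaporation

Inverting Eq. (16) for small $\alpha$ gives

$$
\eta_{\rm m}=\ell+\frac{d-1}2\ln\ell+o(1),\qquad\ell=\ln\frac{8A_d}{5\alpha}.
$$

At equal $\alpha$, the magic depths for 3D and 2D evaporation therefore differ by

$$
\eta_{\rm m}^{\rm 3D}-\eta_{\rm m}^{\rm 2D}=\frac12\ln\frac{8\eta_{\rm m}}{\pi}+o(1). \tag{19}
$$

No constant shift of $\eta$ reproduces this. For the same escape criterion, the rule $\eta\to\eta+1$ overestimates the 2D rate by a factor asymptotic to $e^{-1}\sqrt{8\eta/\pi}$.

The reason is geometric. An atom near threshold escapes only if its velocity lies within an angle of order $\eta^{-1/2}$ of the open plane.

## III. EXPERIMENTAL CONSEQUENCES

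### A. Universality of the cooling law

At long times $d\ln N/dt\simeq-\Gamma_3$ and $d\ln T/d\ln N\to0$. Since $\Gamma_3\propto N^2/T^5$, we have $d(1/\Gamma_3)/dt\to2$, so $\Gamma_3\simeq1/(2t)$.

Equation (6) can be rewritten as $\Gamma_3=3\alpha^2k_BT/(2\pi\zeta\hbar)$, and locking gives $\alpha\simeq\alpha_{\rm m}(\eta)$. Therefore

$$
\eta^{2-d}e^{2\eta}\simeq\frac t{t_d},\qquad t_d=\frac{25\pi}{192A_d^2}\,\frac{\zeta\hbar}U.
$$

Solving for $\eta$, we obtain

$$
\boxed{\frac{U}{k_BT(t)}=\frac12\ln\frac t{t_d}+\frac{d-2}2\ln\left(\frac12\ln\frac t{t_d}\right)+o(1).} \tag{20}
$$

The atom number decays as $N\propto t^{-1/2}(\ln t)^{-5/2}$.

The mass, the trap frequencies and the initial state have all dropped out of Eq. (20). For a given $d$, late-time data for $k_BT/U$ from different species should collapse when plotted against $Ut/(\zeta\hbar)$. In principle this determines $\eta_*$ without a calibration of the atom number.

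### B. Efimov modulation

In the full zero-range theory [1], $\zeta$ in Eq. (2) becomes

$$
\zeta(E_{\rm rel})=\frac{(1-e^{-4\eta_*})(1-|s_{11}|^2)}{|1+(kR_0)^{-2is_0}e^{-2\eta_*}s_{11}|^2},\qquad E_{\rm rel}=\frac{\hbar^2k^2}m .
$$

Here $R_0$ is the three-body parameter, $s_0\approx1.006$, and $|s_{11}|=e^{-\pi s_0}\approx0.04$.

Define $\zeta_n(T)=\int_0^\infty\epsilon^ne^{-\epsilon}\zeta(\epsilon k_BT)\,d\epsilon$. The loss rate then involves $\zeta_0$, and the heating rate involves $\zeta_H=(6\zeta_0-\zeta_1)/5$. Both are smooth, positive and periodic in $\ln T$.

If $\alpha$ is defined with $\zeta_H$, the estimates behind Eq. (5) change only by bounded factors. In Eq. (17), $\beta$ changes by a bounded amount and $9/5$ is multiplied by $\zeta_0/\zeta_H$. Locking therefore persists, with $q=1+O(1/\eta)$.

### C. Moderate depths

Our proof gives no useful value of $\eta_0$, so it does not certify the error at the experimental depths $\eta\approx8$. The following numbers are estimates, obtained by setting $\theta_i=1$.

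At $\alpha=4.5\times10^{-3}$, Eq. (16) gives $\eta_{\rm m}\approx8.5$ in 3D and $7.0$ in 2D. The shift is $1.5$ rather than 1.

For $d=3$ and $\eta=8$ we have $\beta=26/3$, and the bracket in Eq. (17) vanishes at $q\approx1.3$. A small departure from this value decays roughly as $N^4$. Locking should thus be visible once about half of the atoms have been lost.

Equation (1) itself requires $N\gg1$, $k_BT\gg\hbar\bar\omega$, a small phase-space density and negligible one-body loss. It also assumes that atoms above threshold escape before colliding again. An exactly axisymmetric trap conserves angular momentum and needs a different escape criterion [7].

## IV. CONCLUSIONS

We have derived the loss dynamics of a deeply trapped unitary Bose gas from the nonlinear Boltzmann equation, without an ansatz for its evolving distribution. The magic depth is given by Eq. (16) for 1D, 2D and 3D evaporation. The gas converges to it spontaneously and then follows the universal cooling law (20).

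Two natural next steps are to obtain explicit error bounds near $\eta=8$, and to reanalyze the $^7$Li data of Refs. [1,4] with the 2D coefficients found here.

---

# Supplemental Material

Here we prove Eq. (5). Combining a mean-square estimate with a weighted pointwise estimate is a standard strategy in kinetic theory [12]. So is obtaining a spectral gap from compactness [13]. We adapt both to an absorbing energy threshold and a drifting temperature.

Let $\mu$ be the normalized Boltzmann distribution of $z$, and let $\nu(z)=\overline{\nu_{\rm loc}}$. In the collision average, $z_1$ has the distribution $\nu\,d\mu$. We write $\|\cdot\|$ and $\|\cdot\|_\nu$ for the norms of $L^2(d\mu)$ and $L^2(\nu\,d\mu)$.

### A. Collision estimates

**Collision rate.** Consider a group of $n$ axes with energy $\epsilon$. Its potential energy is $\epsilon$ times a ${\rm Beta}(n/2,n/2)$ variable. For each fixed $b>0$, the average $\overline{e^{-bV}}$ therefore lies between two constant multiples of $(1+y)^{-d/2}(1+x-y)^{-(3-d)/2}$. Combining this with Eq. (7) and $1+K\le1+x\le(1+V)(1+K)$ gives

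$$
c(1+x)^{-2}\le\nu\le C,\qquad\langle e^{V/2}\rangle_z\le C. \tag{S1}
$$

**Exponential moments.** For $b=1/4$ and $b=1/3$,

$$
\langle e^{bx_2}\rangle_z\le C,\qquad\langle e^{bx_3}\rangle_z\le\frac{Ce^{bx}}{1+x}. \tag{S2}
$$

At fixed position and $\mathbf v_1$, the density of $\mathbf v_2$ is at most $C(1+v_1)e^{-K_2}/g$. The mean of $e^{bK_2}$ is thus bounded, and Eq. (S1) gives the first inequality.

At fixed $\mathbf v_1$ and $\mathbf v_2$, the energy $K_3$ is uniform on a centered subinterval of $[0,K_1+K_2]$. By convexity, the mean of $e^{bK_3}$ is largest for the full interval. The mean of $e^{bx_3}$ is therefore at most

$$
\frac{Ce^{b(x+K_2)}}{1+K_1}\le\frac{Ce^{bx}}{1+x}\,(1+V)\,e^{bK_2}.
$$

Averaging gives the second inequality.

**Small sets.** Suppose that $z$ and a set $A$ both lie in $\{x\le R\}$. Then, for $j=2,3$,

$$
\langle\mathbf 1_A(z_j)\rangle_z\le Ce^R\mu(A)^{1/36}. \tag{S3}
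$$

To see this, fix the position and $\mathbf v_1$. With $\mathbf g=\mathbf v_1-\mathbf v_2$, the uniform distribution on the collision sphere is $\delta(\Delta^2+\boldsymbol\Delta\cdot\mathbf g)\,d^3\Delta/(\pi g)$. Integrating over $\mathbf v_2$ and using $g\ge\Delta$ bounds the density of $\mathbf v_3$ by

$$
\frac{C(1+v_1)}{\Delta^2}\int_{\rm plane}\frac{e^{-K_2}}g\,d^2v_2\le\frac{C(1+x)}{|\mathbf v_3-\mathbf v_1|^2}.
$$

The density of $\mathbf v_2$ obeys the same final bound. A velocity set of volume $\mathcal V$ thus has probability at most $C(1+x)\mathcal V^{1/3}$.

Now take the set of velocities for which $z_j\in A$. In terms of energies, the velocity volume element is a product of powers with exponents at least $-1/2$. Hölder's inequality gives $\mathcal V\le C(1+R)^C|A|^{1/3}$, where $|A|$ is the Lebesgue measure in the energies.

The density of $\mu$ is $e^{-x}$ times a product of powers with exponents between 0 and 2. A second use of Hölder's inequality gives $|A|\le C(1+R)^C[e^R\mu(A)]^{1/4}$. These three bounds imply Eq. (S3).

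### B. Spectral gap

Define $G\varphi=\langle2\varphi_3-\varphi_2\rangle_z$. By the collision symmetries, $G$ is self-adjoint on $L^2(\nu\,d\mu)$, with norm at most 3, and

$$
\int\varphi\,(1-G)\varphi\;\nu\,d\mu=\tfrac14\left\langle(\varphi_1+\varphi_2-\varphi_3-\varphi_4)^2\right\rangle. \tag{S4}
$$

We first show that $G$ is compact. For $j=2,3$, the Cauchy–Schwarz inequality and Eq. (S2) give

$$
|\langle\varphi_1\chi_j\rangle|\le\left\langle\varphi_1^2\frac{w_j}{w_1}\right\rangle^{1/2}\left\langle\chi_j^2\frac{w_1}{w_j}\right\rangle^{1/2}\le C\left\|\frac\varphi{\sqrt{1+x}}\right\|_\nu\left\|\frac\chi{\sqrt{1+x}}\right\|_\nu .
$$

Each map $\varphi\mapsto\langle\varphi_j\rangle_z$ is therefore the norm limit of its restrictions to $\{x\le R\}$.

By Eq. (S3), such a restriction has a kernel. This kernel is symmetric and nonnegative, with row integrals at most 1. In each row it exceeds a level $L$ only on a set of $\mu$-measure at most $C_R/L$. By Eq. (S3) and Schur's test, that part has norm at most $C_RL^{-1/36}$. The remaining part is bounded, hence Hilbert–Schmidt. Letting $L\to\infty$ proves compactness.

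Next, suppose that (S4) vanishes. At almost every position, $\varphi$ is then a collision invariant, and so a combination of $1$, $\mathbf v$ and $v^2$ [13]. Since $\varphi$ is even in $\mathbf v$, it is affine in $x$ on the set of energies accessible from that position. These sets overlap and exhaust all energies. The null space of $1-G$ is thus spanned by $1$ and $x$.

Our choice of $M$ ensures that $\int\varphi\,d\mu=\int x\varphi\,d\mu=0$. By Eq. (S1), these constraints are continuous on $L^2(\nu\,d\mu)$. No nonzero element of the null space satisfies both. Compactness then gives

$$
\int\varphi\,(1-G)\varphi\;\nu\,d\mu\ge c\|\varphi\|_\nu^2. \tag{S5}
$$

The constant is independent of $\eta$, because $G$ is defined on the untruncated phase space.

### C. Stability of the thermal distribution

The region $D$ is bounded, and the kernels $\sigma g$ and $W$ are locally integrable. Equation (1) is therefore a locally Lipschitz differential equation in the space of bounded functions. Its unique solution stays nonnegative and continues as long as it is bounded.

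Consider a time interval, starting at $t=0$, on which

$$
|\psi|\le w,\qquad\alpha\le2e^{-\eta/3},\qquad\eta\ge\eta_{\rm in}/5. \tag{S6}
$$

These inequalities are strict initially. We show that they imply the stronger bounds (5), so that by continuity they never fail.

**Step 1: slow terms.** Under (S6) we have $|\varphi|\le w$ and $f\le2Me^{x/4}$. In units of $\Gamma_{\rm el}$, the three-body losses of atoms and energy are $O(\alpha)$. By Eq. (8), the evaporative losses are $O(\eta^Ce^{-\eta})$. Hence

$$
|d\ln N/d\tau|+|d\ln T/d\tau|\le Ce^{-\eta/3}. \tag{S7}
$$

Integrating $W$ in hyperspherical coordinates also gives $\Lambda\le C(1+x)\alpha\Gamma_{\rm el}$.

At fixed physical energies in $D$, Eq. (1) reads

$$
\partial_\tau\psi=\nu(G\varphi-\varphi)+\Sigma, \tag{S8}
$$

$$
\Sigma=\nu\langle\varphi_3\varphi_4-\varphi_1\varphi_2\rangle_z-(1+\varphi)\left(\overline\Lambda/\Gamma_{\rm el}+\partial_\tau\ln M\right).
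$$

We use Eqs. (8) and (S7), together with $x\le2\eta$ and $1\le e^{\eta/4}w$. They give

$$
|\Sigma|\le\eta^Ce^{-\eta/12}w,\qquad\|\Sigma\,\mathbf 1_D\|\le\eta^Ce^{-\eta/3}. \tag{S9}
$$

**Step 2: mean-square bound.** Let $X=\|\psi\|^2$. Since $\psi=\varphi+h$, Eq. (S5) gives

$$
\int\psi\,(G\varphi-\varphi)\,\nu\,d\mu\le-c\|\varphi\|_\nu^2+C\|h\|_\nu^2\le-\frac{cX}{\eta^2}+\eta^Ce^{-\eta}.
$$

The last step uses $\nu\ge c/\eta^2$ on $D$. The time dependence of the Boltzmann weight adds at most $\eta^Ce^{-\eta/3}X$ to $dX/d\tau$. Applying Young's inequality to the source term yields

$$
\frac{dX}{d\tau}\le-\frac{cX}{\eta^2}+\eta^Ce^{-2\eta/3}.
$$

Initially $X\le e^{-2\eta/3}$, and by Eq. (S7) $\eta$ varies exponentially slowly. Thus $Xe^{0.6\eta}$ starts below $1/2$ and has a negative derivative whenever it equals $1/2$. Consequently

$$
\|\varphi\|^2=X+\|h\|^2\le e^{-0.6\eta}. \tag{S10}
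$$

**Step 3: pointwise bound.** We claim that $|G\varphi|\le Cw/\eta$. Let $\delta=1/3000$. For $x\ge\delta\eta$, the claim follows directly from Eq. (S2).

For $x<\delta\eta$, set $R=2\delta\eta$ and split $\langle|\varphi_j|\rangle_z$ into three parts:

- The region $x_j>R$ contributes at most $Cwe^{-\delta\eta/12}$, by Eq. (S2) with $b=1/3$.
- The region $|\varphi_j|\le e^{-0.27\eta}$ contributes at most $we^{-0.02\eta}$.
- The remaining set has $\mu$-measure at most $e^{-0.06\eta}$, by Eq. (S10). On it $|\varphi_j|\le e^{R/4}w$. By Eq. (S3), it contributes at most $Cwe^{5R/4-\eta/600}=Cwe^{-\eta/1200}$.

This proves the claim.

Now set $Y=\eta\psi/w$. Equations (S7)–(S9) and $\nu\ge c/\eta^2$ give

$$
\partial_\tau Y=-\nu\,[Y+O(1)].
$$

Initially $|Y|\le\eta e^{-\eta/12}\le1$. Hence $|Y|\le C$ throughout, which is the third bound in Eq. (5). The derivation of Eqs. (14) and (15) uses only this bound, so both equations hold on the interval.

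**Step 4: bounds on $\alpha$ and $\eta$.** When $\alpha=e^{-\eta/3}$, we have $\alpha\gg\alpha_{\rm m}(\eta)$. Then $T$ increases and $N$ decreases, so $\alpha e^{\eta/3}$ decreases. It therefore never exceeds 1.

If $\eta$ reached $\eta_{\rm in}/4$, the relation $\alpha\propto N\eta^3$ would give $\alpha\le\alpha_{\rm in}\le e^{-4\eta/3}\ll\alpha_{\rm m}(\eta)$. The gas would then be cooling, so $\eta$ cannot fall below this value.

Finally, $\Gamma_{\rm el}\propto N\eta^2$ and Eq. (S7) show that $d\eta/dt$ and $d\ln N/dt$ are bounded. Thus $f\le M(1+w)$ stays bounded on every finite time interval. The solution is global, and Eq. (5) holds for all times.
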